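\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Zq}{\mathbb Z_q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\Tb}{\bar\Theta_{k,a_p}}
\newcommand{\Ft}{F_{\mathrm{top}}}
\newcommand{\iw}[1]{[\![#1]\!]}

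\title[The reduction for slopes in $(0,1)$]{The full reduction of $\GL_2(\mathbb Q_{p^f})$-Banach spaces of slopes in $(0,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and $f\geq1$. For every tuple of weights $k$ and every $a_p$ of valuation in $(0,1)$, we give an explicit presentation of the mod $p$ reduction of the standard lattice in the associated locally algebraic representation of $\GL_2(\mathbb Q_{p^f})$. For generic large $k$ the reduction is isomorphic to a universal supersingular representation. We also decide exactly when all its irreducible quotients are supercuspidal. For exceptional weights and slope $\frac12$ the answer is governed by an explicit polynomial of degree at most $2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime and $q=p^f$. To a tuple of weights $k=(k_0,\dots,k_{f-1})$ with $k_i\geq2$ and a number $a_p\in\bar{\mathbb Z}_p$, one attaches a locally algebraic representation $\Pi_{k,a_p}$ of $G=\GL_2(\mathbb Q_q)$ with a standard integral structure $\Theta_{k,a_p}$. The slope is $v(a_p)$, where $v(p)=1$. When $f=1$, the reduction $\Tb$ determines the reduction of a crystalline representation, and Breuil \cite{Br} computed it for small $k$. For $f=1$ and slopes in $(0,1)$, its semisimplification was found by Buzzard--Gee \cite{BG1,BG2} if $p>2$, and by Bhattacharya--Venugopal \cite{BV} if $p=2$. These authors bound $\Tb$ from above and then appeal to the local Langlands correspondences for $\GL_2(\mathbb Q_p)$.

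The case of general $f$ and slopes in $(0,1)$ was taken up by Ghate--Pandey \cite{GP}. Put $r_i=k_i-2$, and write
\[
\textstyle\sum_i r_ip^i\equiv a=\sum_i a_ip^i \mod (q-1),\qquad 1\leq a\leq q-1,\quad 0\leq a_i\leq p-1.
\]
Let $V_r=\otimes_i\mathrm{Sym}^{r_i}\bar{\mathbb F}_p^2$, and let $V_r^*$ be the subspace of polynomials vanishing on $\Fq^2$, studied in \cite{GJ}. We call $k$ \emph{large} if $V_r/V_r^*$ has the maximal possible dimension $q+1$, and \emph{small} otherwise. If all $r_i\geq p$, then $k$ is large. For large $k$, let $Q$ be the quotient of $V_r/V_r^*$ by the weight $V_a$, and let $\sigma$ be its cosocle. Writing $\ind$ for compact induction from $\GL_2(\Zq)\mathbb Q_q^\times$ to $G$, there is a surjection $\ind Q\to\Tb$. Let $\cK$ be its kernel, and let $\Ft$ be the quotient of $\ind\sigma$ by the image of $\cK$. Say that $(k,a_p)$ is \emph{critical} if
\[
a=p^h \text{ for some } h,\qquad v(a_p)=\tfrac12,\qquad v(a_p^2-pr_h)>1.
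\]
The main theorem of \cite{GP} says that if $p>2$, all $r_i>q+p-2$ and $(k,a_p)$ is not critical, then every irreducible quotient of $\Ft$ is supercuspidal. That paper also treats one further layer of $Q$ for special $a$, and asks what happens in the critical case.

These results exhibit some elements of $\cK$. Here we find all of $\cK$, and so determine $\Tb$ for all $p$, $f$, $k$ and all slopes in $(0,1)$. No Langlands correspondence is used. In Section~\ref{sec:mod} we define a representation $N$ of $\GL_2(\Fq)$, explicit Hecke operators $H,H_i\colon\ind N\to\ind Q$, and the subspace $N_J\subset N$ on which the $H_i$ with $i\in J$ vanish. We have:

\begin{thm}\label{A}
Let $p\geq2$ and $v(a_p)\in(0,1)$. Assume that $k$ is large and $(k,a_p)$ is not critical. Let $J=\{i: a_i=0,\ p\nmid r_i\}$. Put $\kappa=a_p-pr_h/a_p$ if $a=p^h$, and $\kappa=a_p$ otherwise. Then $\Tb=\ind Q/\cK$, where
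\begin{enumerate}
\item $\cK=H(\ind N)$ if $J=\emptyset$ or $v(\kappa a_p)<1$, and then $\Tb\cong\ind V_a/T$;
\item $\cK=\big(\overline{\kappa a_p/p}\,H-\sum_{i\in J}r_iH_i\big)(\ind N)$ if $J\ne\emptyset$ and $v(\kappa a_p)=1$;
\item $\cK=\big(\sum_{i\in J}r_iH_i\big)(\ind N)+H(\ind N_J)$ if $J\neq\emptyset$ and $v(\kappa a_p)>1$.
\end{enumerate}
\end{thm}

Thus the many layers coming from $Q$ usually assemble into one familiar object.

\begin{cor}
Let all $r_i\geq p$ and $v(a_p)\in(0,1)$. Then $\Tb$ is isomorphic to the universal supersingular representation $\ind V_a/T$ if $v(a_p)<\frac12$, or if $a\neq1$ and no digit $a_i$ is zero.
\end{cor}

In the critical case $\cK$ is given by Theorem~\ref{crit}. We state here its consequence for irreducible quotients, for $p>2$. Put $s_h=r_h-1$ and $s_i=r_i$ for $i\neq h$, with indices read mod $f$, and let
\[
t=\min_i v(s_i),\qquad \tau=v\Big(\frac{a_p^2-pr_h}{pa_p}\Big).
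\]
Choose $\eta$ of valuation $\min(\tau,t)$, and let $\cP(x)\in\bar{\mathbb F}_p[x]$ be the reduction of
\[
\frac1\eta\Big(s_h\,x^2+\frac{a_p^2-pr_h}{pa_p}\,x+s_{h+1}\Big).
\]
The following is the sharp form of the main theorem of \cite{GP}.

\begin{thm}\label{B}
Let $p>2$, let $k$ be large and let $v(a_p)\in(0,1)$. The following are equivalent:
\begin{enumerate}
\item every irreducible quotient of $\Tb$ is supercuspidal;
\item every irreducible quotient of $\Ft$ is supercuspidal;
\item either $(k,a_p)$ is not critical, or $\cP$ has exactly one nonzero coefficient.
\end{enumerate}
In the critical case, the non-supercuspidal irreducible quotients of $\Tb$, and of $\Ft$, are exactly the principal series $\ind\sigma/(T-\zeta)$ with $\zeta\neq0$ and $\cP(\zeta)=0$.
\end{thm}

The prime $2$ is also treated below, with modified constants. For $f=1$ the outer coefficients of $\cP$ are equal, and we recover the dichotomy of \cite{BG2}, which is the first case of the zig-zag conjecture \cite{Gh}. For $f\geq2$ there are new phenomena. Take $a=1$, $p\nmid r_0$, $p\mid r_1$ and $a_p^2=pr_0$. If $r_0\not\equiv1 \bmod p$, then all irreducible quotients are supercuspidal, although $\tau=\infty$. If instead $f\geq3$, $r_0\equiv1\bmod p$ and $p\nmid r_2$, then $\cP=0$ and $\Tb$ has infinitely many principal series quotients.

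The remaining weights are much easier.

\begin{thm}\label{C}
Let $p\geq2$, let $k$ be small and let $v(a_p)\in(0,1)$. Then $\Tb\cong\ind(V_r/V_r^*)/T$. All its irreducible quotients are supercuspidal if and only if $V_r/V_r^*$ is irreducible.
\end{thm}

When all $r_i\leq p-1$ this is known, see \cite{Br}, \cite{dI} and \cite[\S4]{GP}. Theorems~\ref{A}, \ref{B} and \ref{C} are proved in Sections~\ref{sec:noncrit}, \ref{sec:top} and \ref{sec:lattice}. In Section~\ref{sec:low} we settle the supercuspidality question for every other Jordan--H\"older factor of $Q$, in the non-critical case with $p>2$.

Our method is to replace $T$ by the Iwahori operator $U$ and to compute the leading term of every relation. We then show that these leading terms are linearly independent, so that there are no further relations. Independence is proved by looking at the outermost vertices of the tree, as in \cite{Br,dI}. Vign\'eras \cite{Vi} studied integral structures through the edges of the tree, and Chitrao--Ghate \cite{CG} used Iwahori induction to compute reductions for $\GL_2(\mathbb Q_p)$. Lemma~\ref{univ} is a form of the Iwahori--Hecke model of \cite{AB,AJ}. Lemma~\ref{flip} was suggested by the description of universal completions in \cite{BB}.

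\section{Formulas for the operators $T$ and $U$}

From now on $0<v(a_p)<1$. Let $K=\GL_2(\Zq)$, let $Z$ be the center of $G$, and let $I\supset I(1)$ be the upper triangular Iwahori subgroup and its pro-$p$ radical. We work over a finite extension $E$ of $\mathbb Q_q$ containing $a_p$, with integers $\mathcal O_E$, uniformizer $\varpi$ and residue field $k_E$. A bar denotes reduction mod $\varpi$. We extend scalars to $\bar{\mathbb F}_p$ when speaking of irreducible quotients.

For $x\in\Zq$ put $x^{(i)}=\mathrm{Fr}^i(x)$. For a tuple $j$ put $x^j=\prod_i(x^{(i)})^{j_i}$ and $(xX+yY)^j=\prod_i(x^{(i)}X_i+y^{(i)}Y_i)^{j_i}$. Let $|r|=\sum_ir_i$. Let $L$ be the module of polynomials over $\mathcal O_E$ that are homogeneous of degree $r_i$ in $X_i,Y_i$ for each $i$. Any matrix $g$ over $\Zq$ acts by the substitution $g\cdot P=P((X,Y)g)$, through $\mathrm{Fr}^i$ on the $i$-th pair of variables. We extend the action of $K$ to $KZ$ by letting $p$ act trivially. We often set $X_i=1$ and $Y_i=z_i$.

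Let $\PP=\Fq\cup\{\infty\}$, and let $[\lambda]$ be the Teichm\"uller lift of $\lambda\in\Fq$. Put $P(\lambda)=P(1,[\lambda])$ and $P(\infty)=P(0,1)$. Put
\[
\beta=\begin{pmatrix}0&1\\p&0\end{pmatrix},\quad w_\infty=1,\quad w_\lambda=\begin{pmatrix}-[\lambda]&1\\1&0\end{pmatrix}\ \ (\lambda\in\Fq),\qquad g_\lambda=w_\lambda\beta,\quad \ell_\lambda=w_\lambda\cdot X\ \ (\lambda\in\PP).
\]
The $w_\lambda$ represent $K/I$, and $g_\lambda\beta=pw_\lambda$. Write $w_\lambda^{-1}\cdot\ell_\mu=B_{\lambda\mu}X+A_{\lambda\mu}Y$. Then $(A_{\lambda\lambda},B_{\lambda\lambda})=(0,1)$ for all $\lambda\in\PP$, and for $\lambda,\mu\in\Fq$ we have
\[
(A_{\lambda\mu},B_{\lambda\mu})=([\lambda]-[\mu],1),\quad (A_{\lambda\infty},B_{\lambda\infty})=(1,0),\quad (A_{\infty\mu},B_{\infty\mu})=(1,-[\mu]).
\]

The usual Hecke operator on $\ind L=\ind_{KZ}^GL$ is
\begin{equation}\label{T}
T[g,P]=\sum_{\lambda\in\PP}[gg_\lambda,\beta w_\lambda^{-1}\cdot P]\equiv\sum_{\lambda\in\PP}P(\lambda)[gg_\lambda,X^r]\mod p.
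\end{equation}
By definition $\Pi_{k,a_p}=\ind L[1/p]/(T-a_p)$, and $\Theta_{k,a_p}$ is the image of $\ind L$ in it.

The vertices of the tree $G/KZ$ are represented by the set $\cR$ of products $g_{\lambda_1}\cdots g_{\lambda_n}$ with $n\geq0$, $\lambda_1\in\PP$ and $\lambda_2,\dots,\lambda_n\in\Fq$. We call $n$ the radius. If $g\in\cR$ has radius $n$ and $\lambda\in\Fq$, then $gg_\lambda\in\cR$ has radius $n+1$, and $g$ is its only neighbour of radius at most $n$.

Let $C=\ind_{IZ}^GL$, with elementary functions $\iw{g,P}$. Define $G$-maps $\iota\colon\ind L\to C$, $\varrho\colon C\to\ind L$ and $W\colon C\to C$ by
\[
\iota[g,P]=\sum_{\lambda\in\PP}\iw{gw_\lambda,w_\lambda^{-1}\cdot P},\qquad\varrho\iw{g,P}=[g,P],\qquad W\iw{g,P}=\iw{g\beta,\beta\cdot P}.
\]
Then $\varrho W\iota=T$, $\varrho\iota=q+1$ and $W^2=p^{|r|}$. Put $U=W(\iota\varrho-1)$, so that
\begin{equation}\label{U}
U\iw{g,P(z)}=\sum_{\mu\in\Fq}\iw{gg_\mu,P([\mu]+pz)}.
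\end{equation}
If $|r|\geq2$, the polynomial $x^2-a_px+qp^{|r|}$ has a unique root $\alpha\in E$ of valuation $v(a_p)$. We set $D=\alpha^{-1}U-1$.

\begin{lem}\label{TU}
If $|r|\geq2$, then $\alpha^{-1}W\iota$ induces an isomorphism $\Pi_{k,a_p}\cong C[1/p]/D(C[1/p])$.
\end{lem}
\begin{proof}
Over $E$, the operator $\alpha+W$ has inverse $(\alpha-W)/(\alpha^2-p^{|r|})$. Put $\phi=W\iota$ and $\psi=\varrho(\alpha+W)^{-1}$. Then
\[
\phi\psi-1=(U-\alpha)(\alpha+W)^{-1},\qquad \psi\phi-1=\frac{\alpha(T-a_p)}{\alpha^2-p^{|r|}}.
\]
The maps $\phi$ and $\psi$ induce mutually inverse maps between the cokernels of $\psi\phi-1$ and $\phi\psi-1$.
\end{proof}

\section{Modular representations and the operators $H$, $H_i$}\label{sec:mod}

\subsection{Modular representations}
We use the following standard facts. The first two are due to Barthel--Livn\'e \cite{BL1,BL2}; for the $K$-socle in (b), and for (c), see \cite[\S2]{BP}. Let $\sigma'$ be a weight.
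\begin{itemize}
\item[(a)] An irreducible smooth representation $\pi$ with a central character that is not supercuspidal (equivalently, not supersingular) is a principal series, a character or a twist of the Steinberg representation. In the last two cases $\pi^{I(1)}$ is a line. In all three cases $\mathrm{Hom}_G(\ind\sigma',\pi)$ has dimension at most $1$, and $T$ acts invertibly on it.
\item[(b)] $\ind\sigma'$ is free over $\bar{\mathbb F}_p[T]$, and $\ind\sigma'/(T-\zeta)$ is an irreducible principal series for $\zeta\neq0,\pm1$. If $1<\dim\sigma'<q$, this holds for all $\zeta\neq0$, and the $K$-socle is $\sigma'$.
\item[(c)] The principal series of $\GL_2(\Fq)$ are multiplicity free.
\end{itemize}
If $\dim\sigma'>1$ and $\xi\in\sigma'^{I(1)}$, then $T[g,\xi]=\sum_{\lambda\in\Fq}[gg_\lambda,\xi]$. For the trivial weight the sum runs over $\PP$. We write a character of $I$ as a monomial in the diagonal entries $x,y$.

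Let $\cF$ be the space of functions $\Fq^2\setminus\{0\}\to k_E$ that are homogeneous of degree $a$. Such a function is determined by its values at $\lambda\in\PP$, that is, at $(1,\lambda)$ and $(0,1)$. Let $\delta$ be $1$ at $\infty$ and $0$ on $\Fq$. Then $w_\lambda\delta$ is $1$ at $\lambda$ and $0$ elsewhere on $\PP$. For $0\leq n\leq q-1$, let $\xi_n$ be $\lambda^n$ at $\lambda\in\Fq$ and $0$ at $\infty$. The $\xi_n$ and $\delta$ form a basis of $\cF$.

Evaluation embeds $V_r/V_r^*$ in $\cF$, and $k$ is large exactly when this embedding is onto. If all $r_i\geq p$, the monomials $z^j$ with $0\leq j_i\leq p-1$ give all the $\xi_n$, and $z^r$ is nonzero at $\infty$, so $k$ is large.

The weight $V_a\subset\cF$ is spanned by $\xi_a+\delta$ and the $\xi_n$ with $n\neq a$ whose digits are at most those of $a$. Put $Q=\cF/V_a$. In $Q$ we therefore have:
\begin{equation}\label{indep}
\xi_0=0,\qquad \xi_a=-\delta,\qquad \delta\text{ and the }\xi_{p^i}\text{ with }a_i=0\text{ are linearly independent.}
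\end{equation}
In $Q$, the vectors $\delta$ and $\xi_{p^i}$ transform under $I$ by the characters $y^a$ and $x^{a-p^i}y^{p^i}$.

Let $M=\ind_I^Kx^a$. It is spanned by symbols $\langle\ell\rangle$, for nonzero linear forms $\ell$ over $\Fq$, with $\langle c\ell\rangle=c^a\langle\ell\rangle$. We write its elements as $m=\sum_{\lambda\in\PP}m_\lambda\langle\ell_\lambda\rangle$. Let $N$ be the kernel of the surjection $M\to V_a$, $\langle\ell\rangle\mapsto\ell^a$. For $m\in N$ put
\[
S_i(m)_\lambda=\sum_{\mu\neq\lambda}m_\mu\bar A_{\lambda\mu}^{\,a-p^i}\bar B_{\lambda\mu}^{\,p^i},\qquad
H(m)=\sum_{\lambda\in\PP}m_\lambda[g_\lambda,\delta],\qquad H_i(m)=\sum_{\lambda\in\PP}S_i(m)_\lambda[g_\lambda,\xi_{p^i}].
\]
The last two are elements of $\ind Q$. For a set $J$ of indices, put $N_J=\{m\in N: S_i(m)=0\text{ for all }i\in J\}$. The spaces $N$ and $N_J$ are defined over $\Fq$.

\begin{lem}\label{S}
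Let $m\in N$.
\begin{enumerate}
\item If $a_i\neq0$ and $a\neq p^i$, then $S_i(m)=0$. If $a=p^i$, then $S_i(m)_\lambda=-m_\lambda$.
\item $N_J$ is $K$-stable. The maps $H,H_i$ are $K$-equivariant, so they extend to $G$-maps $\ind N\to\ind Q$.
\item If $m_\lambda=0$ for all $\lambda\in\Fq$, then $m=0$. If $S_i(m)_\lambda=0$ for all $\lambda\in\Fq$, then $S_i(m)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take the coefficient of $X_iY^a/Y_i$ in $\sum_\mu m_\mu(B_{\lambda\mu}X+A_{\lambda\mu}Y)^a=0$.

The functional $m\mapsto S_i(m)_\infty$ sends $\langle BX+AY\rangle$ to $A^a(B/A)^{p^i}$ if $A\neq0$, and to $0$ otherwise. An element of $I(1)$ changes it by a multiple of the functional $A^a$, which vanishes on $N$. So on $N$ it is $I$-equivariant for the character $x^{p^i}y^{a-p^i}$. Likewise $m\mapsto m_\infty$ is equivariant for $x^a$. These are also the characters of $[\beta,\xi_{p^i}]$ and $[\beta,\delta]$. Since $m_\lambda=(w_\lambda^{-1}m)_\infty$ and $S_i(m)_\lambda=S_i(w_\lambda^{-1}m)_\infty$, part (2) follows.

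We also see that $S_i$ is a $K$-map from $N$ to a principal series of dimension $q+1$, as is the inclusion $N\subset M$. A nonzero vector supported at $\infty$ generates such a principal series, whereas $\dim N\leq q$. This gives (3).
\end{proof}

Define $m^0$ by $m^0_\lambda=1$ for $\lambda\in\Fq$, with $m^0_\infty=0$ if $a<q-1$ and $m^0_\infty=1$ if $a=q-1$. The usual power sums over $\Fq$ show that $m^0\in N$. The group $I$ acts on $m^0$ by $y^a$.

\begin{lem}\label{cosoc}
The vector $m^0$ generates a weight $\sigma\cong V_{q-1-a}\otimes\det^a$, and there is a surjection $\rho\colon Q\to\sigma$ with $\rho(\delta)=m^0$. The $I(1)$-coinvariants of $Q$ have dimension $1$, so $\sigma$ is the cosocle of $Q$. If $a_i=0$, then $\rho(\xi_{p^i})=0$ and $S_i(m^0)=0$.
\end{lem}
\begin{proof}
The space $M^{I(1)}$ is spanned by $m^0$ and $\langle X\rangle\notin N$. So every nonzero submodule of $N$ contains $m^0$, and $\sigma$ is irreducible. It is identified by the character of $m^0$, noting that $m^0$ is $K$-invariant if $a=q-1$. Frobenius reciprocity gives a map $\cF\to\sigma$ with $\delta\mapsto m^0$, and this map kills $V_a\not\cong\sigma$.

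The coinvariants of $\cF$ have dimension $2$, and evaluation at $\infty$ is an invariant functional that is nonzero on $V_a$. Hence the coinvariants of $Q$ have dimension $1$.

Finally, if $a_i=0$, then $a\not\equiv p^i\bmod(q-1)$. The invariants and coinvariants of $\sigma$ are lines with characters $y^a$ and $x^a$. Comparing characters, $\rho(\xi_{p^i})=0$, and $S_i(\cdot)_\infty$ vanishes on $\sigma$. So $S_i$ vanishes on $\sigma$.
\end{proof}

We write $Q'=\ker\rho$, and also write $\rho$ for the induced map $\ind Q\to\ind\sigma$.

\subsection{The operators $H$ and $H_i$}

\begin{lem}\label{univ}
We have $\ind Q/H(\ind N)\cong\ind V_a/T$.
\end{lem}
\begin{proof}
Since $\beta$ normalizes $IZ$, the rule $[g,\langle X\rangle]\mapsto[g\beta,\delta]$ defines an isomorphism $\ind M\cong\ind\cF$. It induces $H$ on $\ind N$. Its inverse sends $[g,P]=\sum_\lambda P(\lambda)[gw_\lambda,\delta]$, for $P\in V_a$, to $\sum_\lambda P(\lambda)[gg_\lambda,\langle X\rangle]$. By \eqref{T}, the image of this element in $\ind(M/N)=\ind V_a$ is $T[g,P]$.
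\end{proof}

\begin{lem}\label{outer}
Let $J\subset\{i:a_i=0\}$, and let $\Phi=\epsilon H+\sum_{i\in J}\epsilon_iH_i$, where $\epsilon\neq0$ or all $\epsilon_i\neq0$. Let $N'$ be a linear complement of $N_J$ in $N$. Consider a finite sum
\[
\varphi=\sum_{g\in\cR}g\big(H(m_g)+\Phi(m'_g)\big),\qquad m_g\in N_J,\ m_g'\in N',
\]
in which not all $m_g,m'_g$ are zero. Then $\varphi\neq0$. If $\epsilon\neq0$, or if all $m_g'=0$, then $\varphi\notin\ind Q'$.
\end{lem}
\begin{proof}
Choose $g$ of maximal radius with $(m_g,m'_g)\neq0$. For $\lambda\in\Fq$, the value of $\varphi$ at $gg_\lambda$ is
\[
(m_g+\epsilon m_g')_\lambda\,\delta+\sum_{i\in J}\epsilon_iS_i(m'_g)_\lambda\,\xi_{p^i}.
\]
If $m_g+\epsilon m'_g\neq0$, then by Lemmas~\ref{S}(3) and \ref{cosoc} one of these values lies outside $Q'$. Otherwise $\epsilon=0$ and $m'_g\neq0$. Then $S_i(m_g')\neq0$ for some $i\in J$, and one of the values is nonzero by Lemma~\ref{S}(3) and \eqref{indep}.
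\end{proof}

\section{The standard lattice}\label{sec:lattice}

The next lemma tells us when a list of relations is complete.

\begin{lem}\label{sat}
Let $\Delta\colon C_1\to C_2$ be a map of free $\mathcal O_E$-modules, and let $\Omega$ be the image of $C_2$ in $(\coker\Delta)[1/p]$. Suppose that elements $y_\nu\in C_1$ reduce to a basis of $\ker\bar\Delta$, that $\Delta y_\nu=\gamma_\nu x_\nu$ with $0\neq\gamma_\nu\in\mathcal O_E$ and $x_\nu\in C_2$, and that the classes $\bar x_\nu\in\coker\bar\Delta$ are linearly independent. Then:
\begin{enumerate}
\item $\bar\Omega$ is the quotient of $\coker\bar\Delta$ by the span of the $\bar x_\nu$.
\item If $y\in\varpi C_1$ and $\Delta y=\gamma x$ with $0\neq\gamma\in\mathcal O_E$ and $x\in C_2$, then $\bar x$ lies in the span of the $\bar x_\nu$ with $v(\gamma_\nu)<v(\gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
Enlarge the family $(y_\nu)$ so that it reduces to a basis of $\bar C_1$, taking $\gamma_\nu=1$ and $x_\nu=\Delta y_\nu$ for the new indices. All the $x_\nu$ are then independent in $\bar C_2$. The kernel of $C_2\to\Omega$ consists of the $x$ such that $\gamma x=\Delta y$ for some $\gamma\neq0$ and $y\in C_1$. Given such an $x$, write $y\equiv\sum n_\nu y_\nu\bmod\varpi\gamma C_1$, a finite sum. Then $\gamma x\equiv\sum n_\nu\gamma_\nu x_\nu\bmod\varpi\gamma C_2$. By independence $\gamma$ divides each $n_\nu\gamma_\nu$, and $x\equiv\sum(n_\nu\gamma_\nu/\gamma)x_\nu\bmod\varpi$. Both claims follow.
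\end{proof}

\subsection{Small weights}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $V'=V_r/V_r^*\subsetneq\cF$. By \eqref{T}, $T$ kills $\ind V_r^*$ and acts on $\ind V'$. Since $\delta\notin V'$, a nonzero $P\in V'$ has $P(\lambda)\neq0$ for some $\lambda\in\Fq$. Looking at the vertices of maximal radius shows that $T$ is injective on $\ind V'$. Thus the kernel of $T$ on $\ind V_r$ is $\ind V_r^*$, and it meets the image of $T$ trivially.

Choose a basis of $V_r^*$ over $\Fq$ and lift it to polynomials $P$ over $\Zq$. By \eqref{T}, $(T-a_p)[g,P]\equiv-a_p[g,P]\bmod p$. Lemma~\ref{sat}, with all $\gamma_\nu=a_p$, gives $\Tb\cong\ind V'/T$.

If $V'$ is irreducible, we conclude by (a). Otherwise $r\neq0$, so $V'\supsetneq V_a$, and $T$ has image in $\ind V_a$. Then $\Tb$ maps onto $\ind(V'/V_a)$, which has principal series quotients by (b).
\end{proof}

\subsection{Large weights}
For the rest of the paper $k$ is large. Then $\dim V_r\geq3$, so $|r|\geq2$. As $v(\alpha)<1$, the lattice $L'=L+\mathcal O_E\,\alpha^{-1}X^r$ is $I$-stable. Put $C'=\ind_{IZ}^GL'$ and
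\[
b(g)=\iw{g,\alpha^{-1}X^r},\qquad c_i(g)=\iw{g,z_i}\quad(\text{if }r_i\geq1).
\]
By \eqref{U}, $D$ maps $C$ to $C'$, and for $P\in L$ we have
\begin{equation}\label{Dbar}
D\iw{g,P}\equiv\sum_{\mu\in\Fq}P(\mu)\,b(gg_\mu)-\iw{g,P}\mod\varpi C'.
\end{equation}
For $m\in\Zq^{\PP}$, put $y(m)=\sum_\lambda m_\lambda\iw{w_\lambda,X^r}\in C$. From $U=W(\iota\varrho-1)$ we get
\begin{equation}\label{Dy}
Dy(m)=\sum_{\lambda\in\PP}\Big(\alpha^{-1}\sum_{\mu\neq\lambda}m_\mu\iw{g_\lambda,(A_{\lambda\mu}+pB_{\lambda\mu}z)^r}-\alpha m_\lambda b(w_\lambda)\Big).
\end{equation}

\begin{lem}\label{model}
There is an exact sequence of $G$-modules
\[
0\to\ind N\to\bar C\xrightarrow{\bar D}\bar C'\xrightarrow{\pr}\ind Q\to0,
\]
in which the first map sends $[1,\bar m]$ to the class of $y(m)$, and
\[
\pr b(g)=[g\beta,\delta],\qquad\pr\iw{g,P}=\sum_{\mu\in\Fq}P(\mu)[g,w_\mu\delta]\quad(P\in L).
\]
In particular $\pr c_i(g)=[g,\xi_{p^i}]$. Lemma~\ref{TU} identifies $\Theta_{k,a_p}$ with the image $\Omega$ of $C'$, and the resulting surjection $\ind Q\to\Tb$ is induced by the natural map $\ind V_r\to\Tb$.
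\end{lem}
\begin{proof}
The $\iw{g,X^r}$ span a copy of $\ind M$ in $\bar C$. The $b(g)$ span a copy of $\ind\cF$ in $\bar C'$, via $b(g)\mapsto[g\beta,\delta]$. By \eqref{Dbar}, $\bar D$ maps the first to the second. It induces $-1$ on the quotients, which are both $\ind_{IZ}^G(\bar L/k_EX^r)$. Since $\iw{g,X^r}=\alpha b(g)$ vanishes in $\bar C'$, we have $\bar D\iw{g,X^r}=\sum_{\mu\in\Fq}[gw_\mu,\delta]=[g,\xi_0]$. So the map $\ind M\to\ind\cF$ is induced by $M\to V_a\subset\cF$. This gives the exact sequence, and \eqref{Dbar} gives the formula for $\pr\iw{g,P}$.

The element $\alpha^{-1}W\iota[g,P]$ lies in $C'$ and is congruent to $\sum_{\lambda\in\PP}P(\lambda)b(gg_\lambda)$. Its image under $\pr$ is the class of $[g,P]$. As $k$ is large, we get $\Theta_{k,a_p}\subset\Omega=\Theta_{k,a_p}+\varpi\Omega$. Also $\varpi^n\Omega\subset\Theta_{k,a_p}$ for some $n$, because $\Omega$ is finitely generated over $\mathcal O_E[G]$. Hence $\Omega=\Theta_{k,a_p}$.
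\end{proof}

We say that $m\in N$ \emph{yields $\varphi\in\ind Q$ at order $\gamma$} if $[1,m]\in\ker\bar D$ has a lift $y\in C$ with $Dy=\gamma x$, where $x\in C'$ and $\pr x=\varphi$. In that case $\varphi\in\cK$.

\section{The non-critical case}\label{sec:noncrit}

\begin{proof}[Proof of Theorem~\ref{A}]
If $a=p^h$, the terms $a_p$ and $pr_h/a_p$ can have equal valuations only if $v(a_p)=\frac12$, and they cancel only in the critical case. So $v(\kappa)$ is the smaller of their valuations. In all cases $v(\kappa)\leq v(a_p)<1$. Also $\alpha/a_p\equiv1\bmod\varpi$.

Let $m\in N$ have coordinates in $\Fq$. Lift them to $\Zq$, keeping the same notation. We have
\[
(A+pBz)^r\equiv A^r+p\sum_ir_iA^r(B/A)^{(i)}z_i\mod p^2.
\]
Substitute this in \eqref{Dy}. The coefficient $\sum_{\mu\neq\lambda}m_\mu A_{\lambda\mu}^r$ of $b(g_\lambda)$ lies in $p\Zq$, since $m\in N$. Therefore
\[
Dy(m)\equiv\sum_{\lambda\in\PP}\Big(\frac p\alpha\sum_ir_i\tilde S_{i,\lambda}\,c_i(g_\lambda)-\alpha m_\lambda b(w_\lambda)\Big)\mod pC',
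\]
where $\tilde S_{i,\lambda}\in\Zq$ lifts $S_i(m)_\lambda$. The $i$-th term lies in $pC'$ if $p\mid r_i$ or $S_i(m)=0$. By Lemma~\ref{S}(1), only the terms with $i\in J$ remain, together with the term $i=h$ when $a=p^h$. Now $\pr\sum_\lambda m_\lambda b(w_\lambda)=H(m)$ and $\pr\sum_\lambda\tilde S_{i,\lambda}c_i(g_\lambda)=H_i(m)$. If $a=p^h$, then $H_h=H$, by Lemma~\ref{S}(1) and \eqref{indep}.

Choose $\gamma'$ of valuation $\min(v(\kappa),1-v(a_p))$. We have shown that $m$ yields
\[
\Phi(m)=-\overline{\kappa/\gamma'}\,H(m)+\sum_{i\in J}\overline{pr_i/(a_p\gamma')}\,H_i(m)
\]
at order $\gamma'$, and that if $m\in N_J$, it yields $-H(m)$ at order $\kappa$.

Take bases over $\Fq$ of $N_J$ and of a complement $N'$, and translate them by $\cR$. This gives a basis of $\ker\bar D$. The corresponding elements $gH(m)$ and $g\Phi(m')$ are linearly independent by Lemma~\ref{outer}. Lemmas~\ref{sat} and \ref{model} now give $\cK=\Phi(\ind N)+H(\ind N_J)$, which is the stated answer in each of the three cases. The isomorphism in case (1) is Lemma~\ref{univ}.
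\end{proof}

\section{Weights $r\equiv p^h$ mod $(q-1)$: the critical case}

Let $(k,a_p)$ be critical. Twisting the embedding $\mathbb Q_q\subset E$ by Frobenius shifts the indices cyclically, so we may assume that $h=0$ and $a=1$. Then $p\nmid r_0$. Put $s_0=r_0-1$, $s_i=r_i$ for $i\neq0$, and $t=\min_iv(s_i)$, which is finite as $|r|\geq2$. In order to include $p=2$, we put
\[
u_i=\begin{cases}0&\text{if }p>2,\\ s_{i-1}(s_{i-1}-1)&\text{if }p=2,\end{cases}\qquad s_i'=s_i+u_i,\qquad \kappa=a_p-\frac{p(1+s_0')}{a_p}.
\]
Let $\tau=v(\kappa/p)$ and $J=\{i\neq0:v(s_i')=t\}$. Choose $\gamma,\gamma'\in E$ with
\[
v(\gamma)=\min(v(\kappa),t+1),\qquad v(\gamma')=\min(v(\kappa),t+\tfrac12),
\]
and write $c^*$ for the reduction of $pc/\gamma$. Since $|r|\geq p^t+1\geq t+2$, we have $v(a_p-\alpha)>t+2$. So replacing $a_p$ by $\alpha$ in $\kappa$ affects none of the congruences below.

For $A\in\Zq^\times$, define $\theta(A)\in\Fq$ by $A\equiv[\bar A](1+p\,\theta(A))\bmod p^2$. For $\mu\in\Fq$, put $\omega_0(\mu)=1$, and $\omega_i(\mu)=\mu^{q-p^i}$ for $1\leq i\leq f-1$. For $m\in N$, let $\Lambda_i(m)\in\cF$ have the value $\sum_{\mu\neq\lambda}m_\mu\bar A_{\lambda\mu}\theta(A_{\lambda\mu})^{p^i}$ at $\lambda\in\PP$. Define
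\begin{align*}
\Phi(m)&=-\overline{\kappa/\gamma'}\,H(m)+\sum_{i\in J}\overline{ps'_i/(a_p\gamma')}\,H_i(m),\\
\Psi(m)&=\sum_is_i'^*\,[1,\Lambda_i(m)]-(\kappa/p)^*H(m)\\
&\qquad+\sum_{\lambda\in\PP}\sum_{\mu\in\Fq}\sum_i\big(s_i'^*m_\lambda\omega_i(\mu)-u_i^*S_i(m)_\lambda\big)[g_\lambda g_\mu,\xi_{p^i}].
\end{align*}

\begin{thm}\label{crit}
Let $p\geq2$, let $k$ be large and let $(k,a_p)$ be critical. Then $\cK$ is generated as a $G$-module by $\Phi(N)$ and $\Psi(N_J)$. In particular $\Tb\cong\ind V_a/T$ if $\tau<t-\frac12$, or if $\tau<t$ and $J=\emptyset$.
\end{thm}

We need two expansions. For $j\geq1$ we have $v\big(\binom{s_i}jp^j\big)\geq t+j-v(j)$. This is at least $t+2$ unless $j=1$ or $j=p=2$. Hence for $A\in\Zq^\times$ and $B\in\Zq$ we have, modulo $p^{t+2}$,
\begin{align}
(A+pBz)^r&\equiv A^r+pBz_0+p\sum_iA\,(B/A)^{(i)}\,(s_iz_i+u_iz_{i-1}^2),\label{exp1}\\
A^r&\equiv A+p\sum_is_i'\,A\,[\theta(A)]^{p^i}.\label{exp2}
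\end{align}
Here we used that $[\mu]^r=[\mu]$.

Put $\cE=D(C)+\gamma C'$. We claim that
\begin{equation}\label{two}
\iw{g,s_iz_i+u_iz_{i-1}^2}\equiv s_i'c_i(g)-\frac p\alpha u_i\sum_{\mu\in\Fq}c_i(gg_\mu)\mod\cE.
\end{equation}
This is trivial if $u_i=0$, so let $p=2$ and $u_i\neq0$. If $r_i\geq1$, it follows by applying \eqref{U} to $D\iw{g,z_{i-1}^2-z_i}$. If $r_i=0$, then $c_i$ has not yet been defined, and we set $c_i(g)=\iw{g,z_{i-1}^2}+\frac p\alpha\sum_\mu\iw{gg_\mu,z_{i-1}^2}$. Then \eqref{two} holds because $v(u_ip^2/\alpha^2)\geq t+1$, and we still have $\pr c_i(g)=[g,\xi_{p^i}]$.

The element $e(g)=b(g\beta)+c_0(g)$ is killed by $\pr$, and this causes the cancellation in the critical case. The next lemma computes it to higher precision.

\begin{lem}\label{flip}
We have $\displaystyle e(g)\equiv-\frac p\alpha\sum_{\mu\in\Fq}\sum_is_i'\,[\omega_i(\mu)]\,c_i(gg_\mu)\mod\cE$.
\end{lem}
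\begin{proof}
The element $y=\iw{gw_0,X^r}-\iw{g,Y^r}$ is killed by $\varrho$, so $Uy=-Wy$. Hence
\[
Dy=b(g\beta)+\iw{g,z^r}-\alpha b(gg_0\beta)-\alpha^{-1}\iw{gg_0,(pz)^r}.
\]
Modulo $D(C)$ we may replace $\iw{g,P}$ by $\alpha^{-1}U\iw{g,P}$. Doing so for $P=z^r$ and for $P=z_0$ gives
\begin{align*}
b(g\beta)&\equiv\alpha b(gg_0\beta)-\alpha^{-1}\sum_{\mu\neq0}\iw{gg_\mu,([\mu]+pz)^r},\\
c_0(g)&\equiv\frac p\alpha c_0(gg_0)+\alpha^{-1}\sum_{\mu\neq0}\iw{gg_\mu,[\mu]+pz_0}.
\end{align*}
Add these and use \eqref{exp1} and \eqref{two}. Modulo $\cE$ we obtain
\[
e(g)\equiv\alpha e(gg_0)+\Big(\frac p\alpha-\alpha\Big)c_0(gg_0)-\frac p\alpha\sum_{\mu\neq0}\sum_is_i'[\omega_i(\mu)]c_i(gg_\mu).
\]
Since $\gamma$ divides $\kappa$, we have $p/\alpha-\alpha\equiv-ps_0'/\alpha\bmod\gamma$. This supplies the term $\mu=0$, so the lemma holds up to the term $\alpha e(gg_0)$. In particular $e(g)-\alpha e(gg_0)\in D(C)+(\gamma/\alpha)C'$ for all $g$. Iterating finitely many times gives $e(g)\in D(C)+(\gamma/\alpha)C'$ for all $g$. Hence $\alpha e(gg_0)\in\cE$.
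\end{proof}

\begin{lem}\label{yield}
Let $m\in N$ have coordinates in $\Fq$. Then $m$ yields $\Phi(m)$ at order $\gamma'$. If $m\in N_J$, then $m$ yields $\Psi(m)$ at order $\gamma$.
\end{lem}
\begin{proof}
The $\ell_\mu$ span $\Zq X+\Zq Y$, so we may lift $m$ to $\Zq^\PP$ in such a way that $\sum_\mu m_\mu\ell_\mu=0$ exactly. Then $\sum_{\mu\neq\lambda}m_\mu A_{\lambda\mu}=0$ and $\sum_{\mu\neq\lambda}m_\mu B_{\lambda\mu}=-m_\lambda$. Put $\tilde S_{i,\lambda}=\sum_{\mu\neq\lambda}m_\mu A_{\lambda\mu}(B_{\lambda\mu}/A_{\lambda\mu})^{(i)}$. It lifts $S_i(m)_\lambda$, and $\tilde S_{0,\lambda}=-m_\lambda$.

Substitute \eqref{exp1}, \eqref{exp2} and \eqref{two} in \eqref{Dy}. Write $b(w_\lambda)=e(g_\lambda)-c_0(g_\lambda)$ and apply Lemma~\ref{flip}. As $v(\alpha)=v(p/\alpha)=\frac12$, all errors lie in $\alpha\cE$, and we get
\begin{align*}
Dy(m)\equiv\sum_{\lambda\in\PP}\Big(&p\sum_is_i'\,[\Lambda_i(m)(\lambda)]\,b(g_\lambda)+\kappa m_\lambda c_0(g_\lambda)+\frac p\alpha\sum_{i\neq0}s_i'\tilde S_{i,\lambda}c_i(g_\lambda)\\
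&+p\sum_{\mu\in\Fq}\sum_i\Big(s_i'm_\lambda[\omega_i(\mu)]-\frac p{\alpha^2}u_i\tilde S_{i,\lambda}\Big)c_i(g_\lambda g_\mu)\Big)\mod\alpha\cE.
\end{align*}
After changing the lift $y(m)$ by an element of $\alpha C$, this holds modulo $\alpha\gamma C'$.

The first and last terms are divisible by $p^{t+1}$. Dividing by $\gamma'$ and applying $\pr$ therefore gives $\Phi(m)$, since $\xi_1=-\delta$ in $Q$. If $m\in N_J$, then $p^{t+1}$ divides $s_i'\tilde S_{i,\lambda}$ for all $i\neq0$, so the third term lies in $\alpha\gamma C'$. Dividing by $\gamma$ and applying $\pr$ then gives $\Psi(m)$. For $p=2$ we use here that $\alpha^2/p\equiv r_0\equiv1\bmod\varpi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Let $N'$ be a complement of $N_J$ defined over $\Fq$. By Lemmas~\ref{sat}, \ref{model} and \ref{yield}, it suffices to show that a finite sum
\[
\varphi=\sum_{g\in\cR}g\big(\Psi(m_g)+\Phi(m'_g)\big),\qquad m_g\in N_J,\ m'_g\in N',
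\]
is nonzero unless all $m_g,m_g'$ vanish. If $\tau<t$, then $\Psi$ is a nonzero multiple of $H$, and this is Lemma~\ref{outer}. The last sentence of the theorem then follows from Lemma~\ref{univ}.

Let $\tau\geq t$. Then $\Phi=\sum_{i\in J}\epsilon_iH_i$ with all $\epsilon_i\neq0$. Let $n$ be the largest of the numbers $\mathrm{radius}(g)+2$ with $m_g\neq0$ and $\mathrm{radius}(g)+1$ with $m_g'\neq0$. If $m_g=0$ for all $g$ of radius $n-2$, only the terms $\Phi(m_g')$ reach radius $n$, and $\varphi\neq0$ as in Lemma~\ref{outer}.

Otherwise, choose $g$ of radius $n-2$ with $m=m_g\neq0$, and choose $\lambda\in\Fq$ with $m_\lambda\neq0$. Put $m'=m'_{gg_\lambda}$. Only $\Psi(m)$ and $\Phi(m')$ contribute to the value of $\varphi$ at $gg_\lambda g_\mu$, for $\mu\in\Fq$. This value is a combination of the vectors $\xi_{p^i}$, $0\leq i\leq f-1$, which are independent by \eqref{indep}.

If there is an $i\in J$, the coefficient of $\xi_{p^i}$ is
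\[
s_i'^*m_\lambda\,\mu^{q-p^i}-u_i^*S_i(m)_\lambda+\epsilon_i\sum_{\nu\in\Fq}m'_\nu(\mu-\nu)^{q-p^i}.
\]
Here $s_i'^*\neq0$, and $\sum_{\nu\in\Fq}m'_\nu=0$ because $m'\in N$. So this is a polynomial in $\mu$ of degree exactly $q-p^i<q$, and it is nonzero for some $\mu\in\Fq$.

If $J=\emptyset$, then $m'=0$ and the coefficient of $\xi_1$ is $(s_0'^*+u_0^*)m_\lambda=s_0^*m_\lambda$. We claim that $v(s_0)=t$. If not, the relations $s_i=s_i'-u_i$ give $v(s_i)>t$ successively for $i=1,\dots,f-1$, contradicting the definition of $t$. So $s_0^*\neq0$, and again $\varphi\neq0$.
\end{proof}

\begin{rmk}
If $q=2$, then $N$ and $Q$ are the trivial representation, $t\geq1$ and $s_0'^*=0$. The theorem reads $\Tb\cong\ind\mathbf 1/\big(s_0^*(T^2+1)+(\kappa/2)^*T\big)$, which agrees with \cite[Theorem 1.1]{BV}.
\end{rmk}

\section{The cosocle of $Q$ and the irreducible quotients}\label{sec:top}

In the non-critical case put $\cP(x)=x$. In the critical case we assume that $q>2$, in view of the last remark, and put
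\[
\cP(x)=s_0^*\,x^2+(\kappa/p)^*\,x+s_1'^*.
\]
For $p>2$ this is the polynomial of the introduction, with $\eta=\gamma/p$. So the next theorem implies Theorem~\ref{B}.

\begin{thm}
The representation $\Ft$ is a quotient of $\ind\sigma/\cP(T)$, and equals $\ind\sigma$ if $\cP=0$. The non-supercuspidal irreducible quotients of $\Tb$, and of $\Ft$, are exactly the $\pi_\zeta=\ind\sigma/(T-\zeta)$ with $\zeta\neq0$ and $\cP(\zeta)=0$.
\end{thm}
\begin{proof}
\emph{Step 1: the relation $\cP(T)$.} By Lemma~\ref{cosoc}, $m^0\in N_J$. In the non-critical case $H(m^0)\in\cK$, and $\rho H(m^0)=T[1,m^0]$. In the critical case we show that
\begin{equation}\label{PT}
\rho\Psi(m^0)=-\cP(T)[1,m^0].
\end{equation}
We have $\rho(\xi_1)=-m^0$, and $\rho(\xi_{p^i})=0$ for $i\neq0$. So the terms of radius $2$ and $1$ give $-s_0^*T^2[1,m^0]$ and $-(\kappa/p)^*T[1,m^0]$.

For the term of radius $0$, note that $\theta$ is unchanged under multiplication by Teichm\"uller units, and that $\sum_{\mu\in\Fq}\mu=0$. Hence $\Lambda_i(m^0)=d_i\xi_1$, with
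\[
d_i=\sum_{\mu\neq1}(1-\mu)\,\theta(1-[\mu])^{p^i}.
\]
For any unit $A$ we have $A^{(1)}-A^p\equiv pA^p\theta(A)^p\bmod p^2$. Let $l(x)=(1-x^p-(1-x)^p)/p$ be the finite logarithm. As $l(x)=l(1-x)$, we get $\theta(1-[\mu])^p=l(x)/x^p$ with $x=1-\mu$. Write $l(x)/x^p=\sum_{n=0}^{p-1}l_nx^{-n}$ with $l_n\in\mathbb F_p$, and note that $l_1=-1$. Taking the index $i$ in the range $1\leq i\leq f$, we find
\[
d_i=\sum_{n=0}^{p-1}l_n\sum_{x\in\Fq^\times}x^{1-np^{i-1}}.
\]
The inner sum is $-1$ if $n=i=1$, and $0$ otherwise. So $d_1=1$, and the other $d_i$ vanish. This proves \eqref{PT}. Since $[1,m^0]$ generates $\ind\sigma$, in all cases $\Ft$ is a quotient of $\ind\sigma/\cP(T)$.

\emph{Step 2: every non-supercuspidal quotient comes from a root.} Let $\pi$ be irreducible and not supercuspidal. We claim that any $K$-map $Q\to\pi$ factors through $\sigma$. If $\pi$ is a principal series, the map corresponds by Frobenius reciprocity to a functional on the $I(1)$-coinvariants of $Q$. By Lemma~\ref{cosoc} these are the coinvariants of $\sigma$. Otherwise $\pi^{I(1)}$ is a line by (a), so it generates a weight. Since $Q$ is generated by $\delta$, its image is then zero or irreducible, and the claim follows again.

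Thus a surjection $\Tb\to\pi$ factors through $\Ft$. By (a), the composite $\ind\sigma\to\pi$ factors through some $\pi_\zeta$ with $\zeta\neq0$, and $\cP(\zeta)=0$ by Step 1. This forces $(k,a_p)$ to be critical. Then $\dim\sigma=(p-1)p^{f-1}$ lies strictly between $1$ and $q$, so $\pi=\pi_\zeta$ by (b).

\emph{Step 3: every nonzero root occurs.} Let $\zeta\neq0$ be a root of $\cP$. Then we are in the critical case with $\tau\geq t$. So $\Phi$ is a combination of the $H_i$ with $i\neq0$, and $\rho\Phi=0$.

Let $m\in N_J$ have coordinates in $\Fq$, and let $g\in K$. By Lemma~\ref{yield}, $gm$ yields both $g\Psi(m)$ and $\Psi(gm)$ at order $\gamma$. Applying Lemma~\ref{sat}(2) to the difference of the two lifts gives $g\Psi(m)-\Psi(gm)\in\Phi(\ind N)$. Therefore $\rho\Psi\colon N_J\to\ind\sigma$ is $K$-equivariant.

By \eqref{PT}, the composite $N_J\to\pi_\zeta$ kills the submodule $\sigma\subset N_J$. If it were nonzero, its image would contain the $K$-socle $\sigma$ of $\pi_\zeta$. Then $\sigma$ would occur twice in $M$, contradicting (c). So by Theorem~\ref{crit} all of $\cK$ dies in $\pi_\zeta$, and $\pi_\zeta$ is a quotient of $\Ft$.

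Finally, if $\cP=0$, then $\rho(\cK)\subset\bigcap_{\zeta\neq0}(T-\zeta)\ind\sigma$, which is zero by the freeness in (b).
\end{proof}

\section{Weights in the lower layers of $Q$}\label{sec:low}

Let $p>2$, let $(k,a_p)$ be non-critical, and let $J$ be as in Theorem~\ref{A}. Let $Q_1\subset Q_2\subset Q'$ be submodules such that $\sigma'=Q_2/Q_1$ is irreducible. Let $F_{\sigma'}$ be the image of $\ind Q_2$ in $\Tb$ modulo the image of $\ind Q_1$. For $n=1,2$, put $J_n=\{i\in J:\xi_{p^i}\notin Q_n\}$.

\begin{thm}
In cases \textup{(1)} and \textup{(2)} of Theorem~\ref{A}, the map $\ind Q'\to\Tb$ is injective, so $F_{\sigma'}=\ind\sigma'$. In case \textup{(3)}, we have $F_{\sigma'}=\ind\sigma'$ if $N_{J_1}=N_{J_2}$, and otherwise $F_{\sigma'}$ is a quotient of $\ind\sigma'/T$. So all irreducible quotients of $F_{\sigma'}$ are supercuspidal if and only if we are in case \textup{(3)} and $N_{J_1}\neq N_{J_2}$.
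\end{thm}
\begin{proof}
The first statement is the last assertion of Lemma~\ref{outer}. In case (3), put $\Phi=\sum_{i\in J}r_iH_i$. It takes values in $\ind Q'$, so the same assertion gives $\cK\cap\ind Q'=\Phi(\ind N)$. The $\xi_{p^i}$ with $i\in J_2$ have distinct $I$-characters, so they are independent modulo $Q_2$. The maximal radius argument of Lemma~\ref{outer}, applied in $\ind(Q/Q_2)$, now gives $\cK\cap\ind Q_2=\Phi(\ind N_{J_2})$. If $N_{J_1}=N_{J_2}$, this lies in $\ind Q_1$, and $F_{\sigma'}=\ind\sigma'$.

Otherwise $J_1\setminus J_2$ is nonempty. It consists of a single index $i$, since $\xi_{p^i}$ must span the line $\sigma'^{I(1)}$. The map $S_i$ embeds $N_{J_2}/N_{J_1}$ in a principal series. As $p>2$ and $a_i=0$, we have $a\not\equiv2p^i\bmod(q-1)$. So $\dim\sigma'>1$, and this principal series has exactly two $I$-eigenlines. One is supported at $\infty$, and the other is constant on $\Fq$ and zero at $\infty$. By Lemma~\ref{S}(3), the image of $N_{J_2}$ contains the second. Hence for some $m\in N_{J_2}$, the image of $\Phi(m)$ in $\ind\sigma'$ is $\sum_{\lambda\in\Fq}[g_\lambda,\xi_{p^i}]=T[1,\xi_{p^i}]$. The last sentence follows from (a) and (b).
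\end{proof}

\begin{rmk}
Let $f=2$ and $a=a_hp^h$. Then case (3) holds exactly when $v(a_p)>\frac12$, $p\nmid r_{h+1}$, and $p\mid r_h$ if $a_h=1$. These are the hypotheses of \cite[Theorem 1.3]{GP}, which are therefore also necessary for $f=2$ outside the critical case.
\end{rmk}

\begin{thebibliography}{BG13}
\bibitem[AB15]{AB} U. K. Anandavardhanan and G. H. Borisagar, \emph{Iwahori--Hecke model for supersingular representations of $\GL_2(\mathbb Q_p)$}, J. Algebra 423 (2015).
\bibitem[AJ21]{AJ} U. K. Anandavardhanan and A. Jana, \emph{Iwahori--Hecke model for mod $p$ representations of $\GL_2(F)$}, arXiv:2101.11458.
\bibitem[BL94]{BL1} L. Barthel and R. Livn\'e, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. 75 (1994), 261--292.
\bibitem[BL95]{BL2} L. Barthel and R. Livn\'e, \emph{Modular representations of $\GL_2$ of a local field: the ordinary, unramified case}, J. Number Theory 55 (1995), 1--27.
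\bibitem[BB10]{BB} L. Berger and C. Breuil, \emph{Sur quelques repr\'esentations potentiellement cristallines de $\GL_2(\mathbb Q_p)$}, Ast\'erisque 330 (2010), 155--211.
\bibitem[BV26]{BV} S. Bhattacharya and A. Venugopal, \emph{Behaviour of certain crystalline representations modulo $2$}, arXiv:2605.03424.
\bibitem[Br03]{Br} C. Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\mathbb Q_p)$. II}, J. Inst. Math. Jussieu 2 (2003), 23--58.
\bibitem[BP12]{BP} C. Breuil and V. Pa\v sk\=unas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. 216 (2012).
\bibitem[BG09]{BG1} K. Buzzard and T. Gee, \emph{Explicit reduction modulo $p$ of certain two-dimensional crystalline representations}, Int. Math. Res. Not. (2009), 2303--2317.
\bibitem[BG13]{BG2} K. Buzzard and T. Gee, \emph{Explicit reduction modulo $p$ of certain two-dimensional crystalline representations, II}, Bull. Lond. Math. Soc. 45 (2013).
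\bibitem[CG23]{CG} A. Chitrao and E. Ghate, \emph{Reductions of semi-stable representations using the Iwahori mod $p$ local Langlands correspondence}, preprint, 2023.
\bibitem[dI12]{dI} M. De Ieso, \emph{Existence de normes invariantes pour $\GL_2$}, arXiv:1207.4517.
\bibitem[Gh21]{Gh} E. Ghate, \emph{A zig-zag conjecture and local constancy for Galois representations}, RIMS K\^oky\^uroku Bessatsu B86 (2021).
\bibitem[GJ23]{GJ} E. Ghate and A. Jana, \emph{Modular representations of $\GL_2(\mathbb F_q)$ using calculus}, preprint, 2023.
\bibitem[GP26]{GP} E. Ghate and S. Pandey, \emph{Reductions of $\GL_2(\mathbb Q_{p^f})$-Banach spaces of slopes in $(0,1)$}, arXiv:2605.02654.
\bibitem[Vi08]{Vi} M.-F. Vign\'eras, \emph{A criterion for integral structures and coefficient systems on the tree of $\mathrm{PGL}(2,F)$}, Pure Appl. Math. Q. 4 (2008).
\end{thebibliography}

\end{document}
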